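\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,euscript}

\newcommand{\cH}{{\EuScript H}}
\newcommand{\cB}{{\EuScript B}}
\newcommand{\cK}{{\EuScript K}}
\newcommand{\cR}{{\EuScript R}}
\newcommand{\cE}{{\EuScript E}}
\newcommand{\cI}{{\EuScript I}}
\newcommand{\N}{{\mathbb N}}

\begin{document}

\title[Degree-1 Saturation by Convexity]{Countable Degree-1 Saturation for Commutants mod Normed Ideals by Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Voiculescu's theorem that the commutant of a tuple of hermitian operators modulo a normed ideal, divided by its compact ideal, is a countably degree-1 saturated $C^*$-algebra, provided the quasicentral modulus vanishes and the finite rank operators are dense in the normed ideal. Mazur's theorem on convex combinations takes the place of partitions of unity and functional calculus. The coefficients of the conditions may be arbitrary elements of the Calkin algebra.
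\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

Farah and Hart \cite{FH} introduced countable degree-1 saturation and proved it for coronas of $\sigma$-unital $C^*$-algebras. Voiculescu (\cite{V14}, Theorem~3.3) proved it for the algebras $\cE/\cK(\tau;\cI)$, built from the commutant of a tuple $\tau$ modulo a normed ideal $\cI$, when $k_{\cI}(\tau)=0$ and the finite rank operators are dense in $\cI$. Our aim is to reprove Voiculescu's theorem by a much simpler argument.

The proofs in \cite{FH} and \cite{V14}, like that of the extension of \cite{FH} by Eagle and Vignati \cite{EV}, assemble approximate solutions into a series $\sum_k R_kY_kR_k$, where $\sum_k R_k^2=I$ and the $R_k$ nearly commute with the data. In \cite{V14}, which contains the only proof of Voiculescu's theorem known to us, the commutators must be small in a Banach algebra norm. This calls for quasicentral approximate units in that norm, for a specially designed partition of unity whose square roots are controlled by holomorphic functional calculus, and for a series of estimates on the assembled operator.

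We keep from these papers the idea of splicing approximate solutions along an approximate unit, but need none of the constructions just listed. To pass from one approximate solution $Z$ to the next one $Y$, we take $Z+(I-A)(Y-Z)$ with $A$ of finite rank. For large $A$ this is weakly close to $Z$, and the Leibniz rule shows that its commutator with $\tau$ is close to that of $Z$ in $\cI$. What remains is to preserve finitely many upper bounds on operator norms, and Mazur's theorem shows that a convex combination of such splicings does so. No commutator of $A$ with a coefficient has to be estimated.

The convexity step, Lemma~2.1, is a variant of known facts. It reflects Dixmier's theorem \cite{D} that the compact operators are an $M$-ideal, and it is close to the ``basic inequality'' with which Axler, Berg, Jewell and Shields \cite{ABJS} obtained best compact approximants as infinite convex combinations (see also \cite{W}, \cite{HWW}). Turning weak convergence into norm convergence by convex combinations is also the device behind quasicentral approximate units (\cite{AP}, \cite{A}). What is new here, as far as we know, is that such a lemma yields degree-1 saturation. We prove the lemma directly, and only textbook functional analysis is assumed.

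There are four further sections. Section~\ref{sec1} fixes the notation and identifies $\cE/\cK(\tau;\cI)$ with a $C^*$-subalgebra of the Calkin algebra. Section~\ref{sec2} contains the convexity lemma and Section~\ref{sec3} the proof of the theorem. A few remarks are collected in Section~\ref{sec4}.

\section{Preliminaries}
\label{sec1}

Let $\cH$ be a separable infinite dimensional complex Hilbert space. We write $\cB$, $\cK$, $\cR$ for the bounded, compact and finite rank operators on $\cH$, $\cR_1^+$ for the positive contractions in $\cR$, and $p:\cB\to\cB/\cK$ for the quotient map. Unless otherwise specified, ``weakly'' and ``strongly'' refer to the operator topologies. We fix finite rank projections $Q_s\uparrow I$.

Let $(\cI,|\ |_{\cI})$ be a symmetrically normed ideal \cite{GK}. Thus $\cR\subset\cI\subset\cK$, the space $\cI$ is complete, $|AXB|_{\cI}\le\|A\|\,|X|_{\cI}\|B\|$, and $\|X\|\le|X|_{\cI}$ with equality in rank one. The closure of $\cR$ in $\cI$ is denoted by $\cI^{(0)}$. For a tuple $\tau=(T_l)_{1\le l\le d}$ of bounded hermitian operators put $|[X,\tau]|_{\cI}=\max_l|[X,T_l]|_{\cI}$ and
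\[
\cE(\tau;\cI)=\{X\in\cB\mid [X,T_l]\in\cI,\ 1\le l\le d\}.
\]
This is an involutive Banach algebra for the norm $\|X\|+|[X,\tau]|_{\cI}$. Its quotient by the closed ideal $\cK(\tau;\cI)=\cE(\tau;\cI)\cap\cK$ is denoted by $\cE/\cK(\tau;\cI)$.

The quasicentral modulus \cite{V79} is
\[
k_{\cI}(\tau)=\liminf_{A\in\cR_1^+}|[A,\tau]|_{\cI},
\]
where $\cR_1^+$ is directed by the operator order. If $k_{\cI}(\tau)=0$, we can choose $A_s\in\cR_1^+$ with $A_s\ge Q_s$ and $|[A_s,\tau]|_{\cI}<1/s$. In particular $A_s\to I$ strongly. This sequence will be kept fixed.

The next two statements are essentially Proposition~2.5 of \cite{V14}. We include the short argument.

\bigskip
\noindent
{\bf 1.1. Lemma.} {\em {\em a)} If $B_s\in\cR_1^+$ and $B_s\to I$ strongly, then $\|(I-B_s)X\|\to\|p(X)\|$ for every $X\in\cB$.

{\em b)} If $k_{\cI}(\tau)=0$ and $\cI=\cI^{(0)}$, then $|[(I-A_s)X,\tau]|_{\cI}\to0$ for every $X\in\cE(\tau;\cI)$.}

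\bigskip
\noindent
{\bf {\em Proof.}} a) For $R\in\cR$ we have $\|(I-B_s)R\|\to0$, whence
\[
\|p(X)\|\le\|(I-B_s)X\|\le\|X-R\|+o(1).
\]
The infimum of $\|X-R\|$ over $R\in\cR$ is $\|p(X)\|$.

b) We have $|(I-A_s)H|_{\cI}\to0$ if $H$ has rank one, and hence, by linearity and density, for every $H\in\cI$. Now use
\[
[(I-A_s)X,T_l]=(I-A_s)[X,T_l]-[A_s,T_l]X.
\]
\qed

\bigskip
\noindent
{\bf 1.2. Corollary.} {\em If $k_{\cI}(\tau)=0$ and $\cI=\cI^{(0)}$, then $p$ induces an isometric $*$-isomorphism of $\cE/\cK(\tau;\cI)$ onto a $C^*$-subalgebra of $\cB/\cK$.}

\bigskip
\noindent
{\bf {\em Proof.}} The quotient norm of $X+\cK(\tau;\cI)$ is at least $\|p(X)\|$. Since $A_sX\in\cK(\tau;\cI)$, it is at most $\|(I-A_s)X\|+|[(I-A_s)X,\tau]|_{\cI}$, which tends to $\|p(X)\|$. The range of the resulting isometry is complete, hence closed.\qed

\bigskip
Under these hypotheses we identify $\cE/\cK(\tau;\cI)$ with $p(\cE(\tau;\cI))$.

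\section{Convex combinations}
\label{sec2}

The following lemma involves neither $\tau$ nor $\cI$. It will be applied on a finite direct sum of copies of $\cH$.

\bigskip
\noindent
{\bf 2.1. Lemma.} {\em Let $X,Y\in\cB$ satisfy $\|X\|<1$ and $\|p(Y)\|<1$. If a sequence $X_s\in Y+\cK$ converges weakly to $X$, then some convex combination of the $X_s$ has norm $<1$.}

\bigskip
\noindent
{\bf {\em Proof.}} Choose $c$ with $\max(\|X\|,\|p(Y)\|)<c<1$ and compare $X_s$ with the block-diagonal operator
\[
W_s=Q_sXQ_s+(I-Q_s)Y(I-Q_s).
\]
By Lemma~1.1~a), after discarding finitely many $s$ we have $\|W_s\|\le c$. Also $W_s\in Y+\cK$ and $W_s\to X$ strongly. Thus $X_s-W_s$ is a sequence of compact operators tending weakly to $0$. It is bounded, by the uniform boundedness principle. The dual of $\cK$ is the trace class, in which $\cR$ is dense, so $X_s-W_s\to0$ in the weak topology of the Banach space $\cK$. By Mazur's theorem there is a finite convex combination with $\|\sum_s t_s(X_s-W_s)\|<1-c$. Since $\|\sum_st_sW_s\|\le c$, we get $\|\sum_st_sX_s\|<1$.\qed

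\section{Countable degree-1 saturation}
\label{sec3}

By a {\em degree-1 polynomial} in the indeterminates $x_j$, $j\in\N$, we mean a finite sum of terms of the forms $a$, $ax_jb$ and $ax_j^*b$. The elements $a,b$ are its coefficients.

\bigskip
\noindent
{\bf 3.1. Theorem.} {\em Suppose that $k_{\cI}(\tau)=0$ and $\cI=\cI^{(0)}$. Let $f_n$, $n\in\N$, be degree-1 polynomials with coefficients in $\cB/\cK$. For each $m\in\N$ let $y^{(m)}=(y_j^{(m)})_{j\in\N}$ be a sequence in the closed unit ball of $\cE/\cK(\tau;\cI)$, and suppose that
\[
r_n=\lim_{m\to\infty}\|f_n(y^{(m)})\|
\]
exists for every $n$. Then there is a sequence $y=(y_j)_{j\in\N}$ in the closed unit ball of $\cE/\cK(\tau;\cI)$ such that $\|f_n(y)\|=r_n$ for every $n$.}

\bigskip
Theorem~3.3 of \cite{V14} is the special case in which
\[
f_n=e_n+\sum_{1\le j\le n}(a_{jn}x_jb_{jn}+c_{jn}x_j^*d_{jn})
\]
has coefficients in $\cE/\cK(\tau;\cI)$ and $y^{(m)}=(y_{1m},\dots,y_{mm},0,\dots)$. The definition in \cite{FH} asks that each $\|f_n(y)\|$ lie in a prescribed compact set. This is covered too, since along a diagonal subsequence of the approximate solutions each $\|f_n(y^{(m)})\|$ converges to a point of its set.

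\bigskip
\noindent
{\bf {\em Proof.}} Multiplying $y_j^{(m)}$ by $1-1/m$, and replacing it by $0$ if $j>m$, does not change the limits $r_n$. After passing to a subsequence we may therefore assume that each $y^{(m)}$ is finitely supported and that
\begin{equation}
\label{eq1}
\|y_j^{(m)}\|<1\quad(j\in\N),\qquad
\bigl|\,\|f_n(y^{(m)})\|-r_n\bigr|<1/m\quad(n\le m).
\end{equation}
Lift the coefficients of $f_n$ to $\cB$, obtaining a polynomial $F_n$. Operations on sequences of operators, and their limits, will be taken coordinatewise. The map $Z\mapsto F_n(Z)$ preserves convex combinations and weak limits, and $p(F_n(Z))=f_n(p(Z))$.

Starting from $Z^{(0)}=0$, we shall construct for $m\ge1$ a finitely supported sequence $Z^{(m)}$ in $\cE(\tau;\cI)$, a projection $P_m\in\{Q_s\mid s\ge m\}$ and unit vectors $\xi_{nm},\eta_{nm}$ $(n\le m)$, in such a way that for all $j$ and all $n\le k\le m$:

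\smallskip
$1^0$. $p(Z^{(m)})=y^{(m)}$,

\smallskip
$2^0$. $|[Z_j^{(m)}-Z_j^{(m-1)},\tau]|_{\cI}<2^{-m}$,

\smallskip
$3^0$. $\operatorname{Re}\langle(I-P_k)F_n(Z^{(m)})\xi_{nk},\eta_{nk}\rangle>r_n-1/k$,

\smallskip
$4^0$. $\|(I-P_k)F_n(Z^{(m)})\|<r_n+1/k$ and $\|Z_j^{(m)}\|<1$.

\smallskip
Suppose this has been done up to $m-1$, and write $Z'=Z^{(m-1)}$. Let $Y$ be any finitely supported lift of $y^{(m)}$ to $\cE(\tau;\cI)$, and take $N\ge1$ with $Y_j=Z'_j=0$ for $j>N$. Put
\[
V_s=Z'+(I-A_s)(Y-Z').
\]
Then $V_s$ is a lift of $y^{(m)}$ to $\cE(\tau;\cI)$ which vanishes for $j>N$, and $V_s\to Z'$ weakly. So there is $s_0$ such that for $s\ge s_0$ the choice $Z^{(m)}=V_s$ satisfies $1^0$, satisfies $2^0$ by Lemma~1.1~b), and satisfies $3^0$ for $k<m$ by weak convergence and the induction hypothesis. These conditions are convex, so every convex combination of the $V_s$, $s\ge s_0$, satisfies them as well.

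To arrange $4^0$ for $k<m$, form the finite direct sum
\[
G(Z)=\bigoplus_{j\le N}Z_j\ \oplus\bigoplus_{n\le k<m}\frac{(I-P_k)F_n(Z)}{r_n+1/k}.
\]
We have $\|G(Z')\|<1$ by the induction hypothesis, and $G(Y)$ has essential norm $<1$ by \eqref{eq1}. Moreover $G(V_s)-G(Y)$ is compact and $G(V_s)\to G(Z')$ weakly. Since $G$ preserves convex combinations, Lemma~2.1 provides a convex combination $Z^{(m)}$ of the $V_s$, $s\ge s_0$, with $\|G(Z^{(m)})\|<1$. This is $4^0$ for $k<m$.

There remains the case $k=m$. By $1^0$, \eqref{eq1} and Lemma~1.1~a), we can take $P_m=Q_s$ with $s\ge m$ so large that
\[
\bigl|\,\|(I-P_m)F_n(Z^{(m)})\|-r_n\bigr|<1/m\qquad(n\le m).
\]
This gives $4^0$ for $k=m$ and lets us choose unit vectors $\xi_{nm},\eta_{nm}$ for which $3^0$ holds. The construction is complete.

The unit ball of $\cB$ is weakly compact and metrizable, so a diagonal subsequence of the $Z^{(m)}$ converges weakly to a sequence $Z$ of contractions. By $2^0$, the commutators $[Z_j^{(m)},T_l]$ converge in $\cI$ as $m\to\infty$, and their limit must be $[Z_j,T_l]$. Hence $Z_j\in\cE(\tau;\cI)$. Passing to the weak limit in $3^0$ and $4^0$ gives
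\[
r_n-1/k\le\|(I-P_k)F_n(Z)\|\le r_n+1/k\qquad(n\le k).
\]
Let $k\to\infty$. Since $P_k\to I$ strongly, Lemma~1.1~a) shows that $\|p(F_n(Z))\|=r_n$. Thus $y=p(Z)$ is as required.\qed

\section{Concluding remarks}
\label{sec4}

The assumptions on $\tau$ and $\cI$ were used only through Lemma~1.1~b). For $\tau=0$ condition $2^0$ is automatic and one may take $A_s=Q_s$. What is left is a proof of the Farah--Hart theorem for the Calkin algebra which uses no quasicentral approximate unit. The argument gives no information on the cases $k_{\cI}(\tau)>0$ and $\cI\ne\cI^{(0)}$, about which questions are raised at the end of \cite{V14}.

The freedom to take coefficients in $\cB/\cK$ has a consequence in the spirit of \cite{ABJS}. Under the assumptions of Theorem~3.1, every $a\in\cB/\cK$ has a nearest point in $\cE/\cK(\tau;\cI)$. Indeed, a minimizing sequence is bounded by some $M>0$, and the theorem applies to the polynomial $a-Mx_1$.

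\end{document}
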